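\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Ric}{Ric}
\def\f{\varphi}
\def\dc{dd^c}
\def\e{\varepsilon}
\def\om{\omega}
\def\D{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\uu{\underline{u}}

\begin{document}
\title[Pluripotential Chern-Ricci flows without semi-concavity]{Pluripotential Chern-Ricci flows in big classes, without semi-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study parabolic complex Monge-Amp\`ere equations on compact Hermitian manifolds. The reference forms need not be closed or semi-positive, the measure is only assumed non-pluripolar, and the initial datum may be unbounded. We solve the Cauchy problem whenever it has a strict subsolution, and we prove a comparison principle that requires neither semi-concavity in time nor continuity in space. For semi-positive forms this gives a necessary and sufficient condition for the existence of a bounded pluripotential solution, and uniqueness among all such solutions. We then compute the exact existence time of the weak Chern-Ricci flow for a large class of initial currents. On a log terminal variety, the flow starting from a Hermitian metric continues uniquely, with minimal singularities, as long as its class stays big.
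\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The Chern-Ricci flow $\partial_t\om=-\Ric(\om)$ is a Hermitian counterpart of the K\"ahler-Ricci flow. Tosatti and Weinkove \cite{TW15} showed that the smooth flow on a compact manifold exists exactly as long as the $\dc$-class of $\om_0-t\Ric(\om_0)$ contains a Hermitian metric. To run the flow on a singular variety, or beyond that time, one needs weak solutions of
\begin{equation}\label{cmaf}\tag{CMAF}
(\om_t+\dc\f_t)^n=e^{\dot\f_t+F(t,x,\f_t)}\mu\qquad\text{on }(0,T)\times X .
\end{equation}

Guedj, Lu and Zeriahi \cite{GLZ20,GLZ21} built a pluripotential theory for this equation, and Dang \cite{Da22} extended it to compact Hermitian manifolds. He takes $\om_t$ semi-positive and big with $\pm\dot\om_t\le A\om_t$ and $\ddot\om_t\le A\om_t$, a function $F$ that is Lipschitz and semi-convex in $(t,r)$, and $\mu=f\,dV$ with $f\in L^p$, $p>1$, positive almost everywhere. From a bounded initial potential he constructs a solution, and he shows that it is the only one which is semi-concave in time and continuous on a given Zariski open set. Continuity on log terminal varieties is studied further in \cite{Da26}.

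Semi-concavity is used twice in this theory: to pass to the limit in $e^{\dot\f}$, and to prove the comparison principle. It is also assumed in the results of Kang \cite{Ka25,Ka26}, who treats more general measures on domains and on K\"ahler manifolds. Flows in big classes have been studied on K\"ahler manifolds in \cite{To21,Da21}. Unbounded initial data are treated in \cite{GZ17,DL17,To18,Da23,DGL26}, for positive or semi-positive reference forms. Our purpose is to remove semi-concavity from the theory and to treat general measures, big classes and unbounded data together.

\subsection*{Parabolic pluripotential method}
Let $(X,\om_X)$ be a compact connected Hermitian manifold of dimension $n$, and let $T\in(0,\infty]$. Unless stated otherwise we assume only that, for some constant $L>0$,
\begin{itemize}
\item the $\om_t$, $0\le t<T$, are smooth real $(1,1)$-forms with $\pm(\om_t-\om_s)\le L|t-s|\om_X$;
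\item $\mu$ is a non-zero $\sigma$-finite Borel measure that vanishes on pluripolar sets;
\item $F(t,x,r)$ is a Borel function, $L$-Lipschitz in $t$ and in $r$, with $|F(0,x,0)|\le L$.
\end{itemize}
The left-hand side of \eqref{cmaf} is the non-pluripolar product. We call \emph{weight} a quasi-plurisubharmonic (quasi-psh) function $w\le-1$. Solutions are sought among \emph{parabolic potentials}, whose time derivative is bounded by $|w|$ for some weight $w$, locally in $t>0$ (Definition~\ref{def:pp}). This class contains the bounded parabolic potentials of \cite{GLZ20,Da22}.

A subsolution $u$ is \emph{strict} if $\om_t+\dc u_t\ge\delta\om_X$, with $\delta>0$ locally uniform in $t\in(0,T)$. Initial values are taken in $L^1(X)$. We call $\f_0\in\PSH(X,\om_0)$ \emph{$\mu$-saturated} if every $\om_0$-psh function lying below $\f_0$ $\mu$-almost everywhere lies below $\f_0$ everywhere. This is automatic when $dV\ll\mu$. In general it can be achieved by changing $\f_0$ on a $\mu$-null set: take the envelope of all such functions.

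\begin{bigthm}\label{thmA}
Let $\f_0\in\PSH(X,\om_0)$ be $\mu$-saturated. If \eqref{cmaf} has a strict subsolution with initial value $\f_0$, then it has a solution $\Phi$ with initial value $\f_0$. This solution is maximal: $u\le\Phi$ for every subsolution $u$ on an interval $(0,S)$, $S\le T$, with initial value at most $\f_0$.
\end{bigthm}

We do not assume that Monge-Amp\`ere masses on $X$ are bounded, a property that can fail \cite{XZ26}. Our second result is a comparison principle.

\begin{bigthm}\label{thmB}
Let $T<\infty$. Let $\f$ be a subsolution and $\psi$ a supersolution of \eqref{cmaf}. Let $\uu$ be a subsolution with $\om_t+\dc\uu_t\ge\delta\om_X$ on $(0,T)$ for a fixed $\delta>0$. Assume that
\begin{enumerate}
\item[(i)] for some weight $w$ and every $\e>0$, $\max(\f,\uu)\le\psi+\e|w|+C_\e$ on $(0,T)\times X$;
\item[(ii)] $(\f_t-\psi_t)_+\to0$ in capacity as $t\to0$.
\end{enumerate}
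Then $\f\le\psi$.
\end{bigthm}

For bounded potentials these results give a complete answer. Here \emph{bounded} means bounded on $(0,S]\times X$ for every $S<T$.

\begin{bigthm}\label{thmC}
Assume that $\om_0$ is semi-positive and big, and that $\om_t\ge e^{-A|t-s|}\om_s$ for all $s,t$. Assume of $F$ only that it is Borel, that $F(0,\cdot,0)$ is bounded, that it is locally Lipschitz in $(t,r)$ uniformly in $x$, and that $F+\lambda r$ is non-decreasing in $r$ for some $\lambda\ge0$. Consider the condition
\begin{equation}\label{sub}\tag{S}
\mu\le C(\om_0+\dc\phi)^n\quad\text{for some $C>0$ and some bounded $\om_0$-psh function $\phi$.}
\end{equation}
\begin{enumerate}
\item If \eqref{sub} holds, a bounded subsolution $\f$ and a bounded supersolution $\psi$ with initial values $\f_0\le\psi_0$ satisfy $\f\le\psi$.
\item Let $\f_0$ be a bounded $\om_0$-psh function. There is a bounded solution with initial value $\f_0$, locally uniformly Lipschitz in $t>0$, if and only if \eqref{sub} holds and $\f_0$ is $\mu$-saturated. It is then the only bounded solution with this initial value.
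\end{enumerate}
\end{bigthm}

Both conditions in (2) hold in the setting of \cite{Da22}. So existence there needs neither the convexity of $F$ nor the bound on $\ddot\om_t$, and uniqueness needs no regularity assumption. In particular, under the hypotheses of \cite{Da22}, every bounded pluripotential solution is the semi-concave one constructed there. To our knowledge Theorem~\ref{thmC} is new for K\"ahler manifolds as well.

We finally apply these results to the Chern-Ricci flow. Let $Y$ be a compact normal $\mathbb Q$-Gorenstein variety with a Hermitian form $\theta_0$, and let $\pi:X\to Y$ be a log resolution. The flow corresponds to \eqref{cmaf} with $F=0$, with $\om_t$ an affine path in the class $\pi^*(\{\theta_0\}+tc_1^{BC}(K_Y))$, and with $\mu$ an adapted measure (see Section~\ref{sect:crf}). For $\f_0\in\PSH(X,\om_0)$ we set
\[
T^*=\sup\Big\{t>0:\ \exists\,\rho,\ \exists\,\delta>0,\quad \om_t+\dc\rho\ge\delta\om_X,\quad \int_Xe^{(\rho-\f_0)/t}d\mu<\infty\Big\},
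\]
where $\rho$ is quasi-psh and $\sup\emptyset=0$.

\begin{bigthm}\label{thmD}
Assume that $T^*>0$. This holds if $\f_0$ has zero Lelong numbers, or if $\om_0+\dc\f_0\ge\delta\om_0$ for some $\delta>0$.
\begin{enumerate}
\item There is a maximal solution $\Phi$ on $(0,T^*)$ with initial value $\f_0$. No subsolution with initial value $\f_0$ exists on a longer interval.
\item If $\psi$ is a solution on $(0,T)$, $T\le T^*$, with initial value $\f_0$, and $\Phi_t-\psi_t$ is bounded for each $t$, then $\psi=\Phi$.
\item If $Y$ is log canonical and $\f_0$ has zero Lelong numbers, then $T^*=\sup\{t:\om_t\text{ is big}\}$. In particular $T^*=\infty$ when $K_Y$ is pseudo-effective. If moreover $Y$ is log terminal, then $\Phi$ is the unique solution with initial value $\f_0$ whose slices have minimal singularities.
\end{enumerate}
\end{bigthm}

Thus the flow of \cite[Theorem E]{Da22}, which stops when the class leaves the Hermitian cone, has a canonical continuation up to the boundary of the big cone. Uniqueness fails without a condition on the singularities \cite[Section 2]{DGL26}. Two questions are not addressed here. We prove no smoothness in space, in contrast with \cite{DL17,Da23,DGL26}. And when $T^*=0$ we do not decide whether a solution can exist.

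Our proofs borrow several ideas. The Perron envelope and the rescaling of time come from \cite{GLZ20,GLZ21,Da21}. We approximate the envelope by an implicit Euler scheme, as in \cite{CL71}, and pass to the limit by Minty's argument \cite{Mi62}. This is made possible by an approximate cyclic monotonicity of the Monge-Amp\`ere operator (Lemma~\ref{lem:cyc}). Theorem~\ref{thmB} rests on a plurisubharmonic version of the monotone envelope of Krylov and Tso \cite{Kr76,Ts85}. We localize it as in B{\l}ocki's uniform estimate \cite{Bl11} and exploit its contact set as in \cite{GL23}.

\subsection*{Organization of the paper}
Section~\ref{sect:prelim} collects elliptic tools and introduces parabolic potentials. Section~\ref{sect:est} contains the a priori estimates. Theorems~\ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Section~\ref{sect:sol}, and Theorem~\ref{thmD} in Section~\ref{sect:crf}.

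\section{Preliminaries}\label{sect:prelim}

\subsection{Recap on elliptic pluripotential theory}
We refer to \cite{BT82,BT87,GZbook} for the standard facts below. They are local, and locally any smooth form $\theta$ becomes positive after adding $\dc(C|z|^2)$. ``Quasi-everywhere'' (q.e.) means outside a pluripolar set. Inequalities involving weights or differences of quasi-psh functions are meant q.e. An inequality $u\le v+\eta|w|$ between quasi-psh functions that holds Lebesgue almost everywhere holds q.e.

\subsubsection{Monge-Amp\`ere operators}
For $u\in\PSH(X,\theta)$, let $\theta_u^n$ be the measure that equals $(\theta+\dc\max(u,-k))^n$ on $\{u>-k\}$ and vanishes on $\{u=-\infty\}$. It is positive, $\sigma$-finite and non-pluripolar. We write $\Lambda_\theta(u)$ for the logarithm of the density of its absolutely continuous part with respect to $\mu$. Thus $\Lambda_\theta(u)\ge g$ means $\theta_u^n\ge e^g\mu$. For a weight $w$ and $R>0$ we put $\zeta_R=(w+R)_+^3$, a bounded quasi-psh function.

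\smallskip\noindent(M1) If $u\le v$ are $\theta$-psh, then $\theta_u^n\le\theta_v^n$ on $\{u=v\}$; see \cite[Lemma 1.2]{GL23}.

\smallskip\noindent(M2) We have $(\theta+\theta')^n_{u+u'}\ge\theta_u^n+(\theta')^n_{u'}$. Hence $\Lambda_\theta(u)$ increases with $\theta$. If $u$ is $(\theta-\delta\om_X)$-psh and $0\le c<\delta$, then $\Lambda_{\theta-c\om_X}(u)\ge\Lambda_\theta(u)+n\log(1-c/\delta)$.

\smallskip\noindent(M3) Let $\theta_j\to\theta$ uniformly. Let $u_j\in\PSH(X,\theta_j)$ satisfy $|u_j|\le C|w|$ and converge to $u$ in capacity. This is the case if the convergence is monotone, or uniform on each set $\{w>-R\}$. Then $\zeta_R(\theta_j)^n_{u_j}\to\zeta_R\theta_u^n$ weakly. By Fatou's lemma, if $\Lambda_{\theta_j}(u_j)\ge g_j$ and $g_j\to g$ $\mu$-a.e., then $\Lambda_\theta(u)\ge g$.

\smallskip\noindent(M4) The map $(\theta,u)\mapsto\Lambda_\theta(u)$ is concave. For closed forms this follows from Dinew's inequality \cite{Di09}: if $\nu$ is non-pluripolar and $(\dc u_i)^n\ge f_i\nu$, then $\dc u_1\wedge\dots\wedge\dc u_n\ge(f_1\cdots f_n)^{1/n}\nu$. In general, replace each form $\theta$, on small balls, by a closed form lying between $\theta$ and $\theta+\e\om_X$, and let $\e\to0$.

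We also need an integral version. Let $u_t$ be a path of $\theta$-psh functions with $|u_t|\le C|w|$, which is piecewise Lipschitz in $t$, uniformly on each $\{w>-R\}$. Suppose that $\Lambda_\theta(u_t)\ge g_t$ for a.e.\ $t$, where $|g_t|\le|w'|$ for some weight $w'$. Then for every probability density $\gamma$,
\begin{equation}\label{eq:int}
\Lambda_\theta\Big(\int u_t\gamma(t)dt\Big)\ge\int g_t\gamma(t)dt .
\end{equation}
To see this, draw $t_1,t_2,\dots$ independently with law $\gamma$, apply concavity to the empirical averages, and use the law of large numbers, Fubini's theorem and (M3).

\smallskip\noindent(M5) We use the Chern-Levine-Nirenberg (CLN) inequalities: products of currents with bounded potentials have bounded mass, and they integrate $L^1$-bounded families of $A\om_X$-psh functions uniformly. As a consequence,
\begin{equation}\label{eq:mass}
\int_Xe^{\e u}\theta_u^n\le C(\e,A)\qquad\text{if }\theta\le A\om_X,\ u\in\PSH(X,\theta),\ u\le0,\ \e>0 .
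\end{equation}
Indeed $v=e^{\e u/n}$ satisfies $0\le v\le1$ and $\frac\e nv(A\om_X+\dc u)\le\frac\e nA\om_X+\dc v$. This proves \eqref{eq:mass} for smooth $u$. The general case follows by approximation and truncation.

\smallskip\noindent(M6) If $A\om_X$-psh functions $u_j$ converge to $u$ in $L^1$, they are uniformly bounded above, $\limsup u_j\le u$ with equality q.e., and $(u_j-u)_+\to0$ in capacity.

\smallskip\noindent(M7) A form $\theta$ is \emph{big} if $\theta+\dc\rho\ge\delta\om_X$ for some quasi-psh $\rho$ and some $\delta>0$. If $\theta$ is big and $0\le f\in L^p$ is non-zero, $p>1$, then $\theta_\phi^n=cf\,dV$ for some $c>0$ and some $\theta$-psh function $\phi$ with minimal singularities \cite[Theorem D]{BGL25}. If $\theta\ge0$, such a $\phi$ is bounded \cite[Theorem B]{GL23}.

\subsubsection{Local envelopes}
Let $B=\{|z|<1\}$ be a coordinate ball. Let $H\le0$ be a bounded quasi-continuous function on $B$ that vanishes outside a compact set. We write $P(H)$ for the largest psh function lying below $H$ q.e. Since $C(|z|^2-1)\le P(H)\le0$, the energy $I(\Gamma)=\int_B(-\Gamma)(\dc\Gamma)^n$ of $\Gamma=P(H)$ vanishes only if $\Gamma=0$. For two such envelopes $\Gamma\le\Gamma'$, integration by parts \cite{Ce98} gives
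\begin{equation}\label{eq:energy}
0\le I(\Gamma)-I(\Gamma')\le(n+1)\int_B(\Gamma'-\Gamma)(\dc\Gamma)^n .
\end{equation}

\begin{lemma}\label{lem:contact}
The measure $(\dc\Gamma)^n$ is carried by $\{\Gamma=H<0\}$. If $u,v$ are $\theta$-psh on $B$ and $H\le u-v$, then $(\dc\Gamma)^n+\theta_v^n\le\theta_u^n$ on $\{\Gamma=u-v\}$.
\end{lemma}

\begin{proof}
The first assertion is standard. Choose increasing closed sets $K_j$ on which $H$ is continuous and whose complements have capacity tending to $0$. The functions $H_j=\mathbf 1_{K_j}H$ are lower semi-continuous, and $\Gamma_j=P(H_j)$ decreases to $\Gamma$. By balayage, $|H_j-\Gamma_j|(\dc\Gamma_j)^n=0$. Since $H_j-\Gamma_j\to H-\Gamma$ in capacity, this identity passes to the limit. Moreover either $\Gamma\equiv0$ or $\Gamma<0$ everywhere. The second assertion follows from (M1) and (M2) applied to $\Gamma+v\le u$.
\end{proof}

\subsubsection{The elliptic equation}
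We use the subsolution theorem of Ko{\l}odziej and Nguyen \cite{KN23} in the following form. Let $\theta$ be Hermitian on $\bar B$. Let $m$ be dominated by the Monge-Amp\`ere measure of a bounded psh function. Let $G\ge0$ be bounded, continuous and non-decreasing. If the Dirichlet problem for $\theta_v^n=G(v)m$ with continuous boundary data has a bounded subsolution, then it has a bounded solution. Adding $C|z|^2$ to the unknown and using the maximum principle, we may take $\theta$ arbitrary and $G(v)=e^{\lambda v}$.

\begin{proposition}\label{prop:ell}
Let $\lambda>0$ and let $m$ be a non-pluripolar measure on $X$. Suppose that the family of $v\in\PSH(X,\theta)$ with $\theta_v^n\ge e^{\lambda v}m$ is non-empty and uniformly bounded above. Then it has a largest element $U$, and $\theta_U^n=e^{\lambda U}m$.
\end{proposition}

\begin{proof}
The largest element exists by (M1), (M3) and Choquet's lemma. Fix a ball $B$ and smooth functions $g_j\downarrow U$ on $\bar B$. Let $m_j$ be the restriction of $m$ to $\{U>-j,\ |z|<1-1/j\}$. Then $m_j\le(\dc\phi_j)^n$ for a bounded psh function $\phi_j$ vanishing on $\partial B$. So $g_j+C_j(\phi_j+|z|^2-1)$ is a subsolution of the problem
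\[
\theta_{v_j}^n=e^{\lambda v_j}m_j,\qquad v_j=g_j\ \text{on }\partial B,
\]
and this problem has a bounded solution $v_j$.

Let $v$ be either $U$ or $v_{j+1}$, and apply Lemma~\ref{lem:contact} to $H=\min(0,v_j+\e-v)$. On $\{H<0\}$ we have $\theta_{v_j}^n\le\theta_v^n$. Hence $I(P(H))=0$, so $H=0$. Thus $v_j$ decreases to some $v_\infty\ge U$, and $v_\infty$ solves the equation in $B$ by (M3). Extended by $U$ outside $B$, the function $v_\infty$ is $\theta$-psh, and it belongs to the family by (M1). Therefore $v_\infty=U$ in $B$.
\end{proof}

\subsection{Parabolic potentials}

\begin{definition}\label{def:pp}
A \emph{parabolic potential} on an interval is a family $(\f_t)$ of quasi-psh functions such that, for each compact subinterval $J$, there is a weight $w$ with
\[
|\f_t|\le|w|,\qquad|\f_t-\f_s|\le|t-s|\,|w|\qquad\text{on }\{w>-\infty\},\ \text{for } s,t\in J .
\]
We then say that $w$ \emph{controls} $\f$ on $J$. For a.e.\ $t$ the function $\D\f_t:=\dot\f_t+F(t,\cdot,\f_t)$ is defined $\mu$-a.e. We call $\f$ a \emph{subsolution} (resp.\ \emph{supersolution}) if each $\f_t$ is $\om_t$-psh and, for a.e.\ $t$,
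\[
(\om_t+\dc\f_t)^n\ge e^{\D\f_t}\mu\qquad(\text{resp.}\ \le).
\]
A \emph{solution} is both a subsolution and a supersolution.
\end{definition}

For bounded, locally uniformly Lipschitz potentials this is equivalent to the definition by measures on $(0,T)\times X$; see \cite[Lemma 3.11]{GLZ20}.

Given a weight $w$ and $\eta\in\mathbb R$, we call $v$ an \emph{$\eta$-subsolution} if each $v_t$ is $(\om_t+\eta\om_X)$-psh and
\[
\Lambda_{\om_t+\eta\om_X}(v_t)\ge\D v_t-\eta|w|\qquad\text{for a.e. }t .
\]
This condition weakens as $\eta$ grows. The maximum of two $\eta$-subsolutions is an $\eta$-subsolution. This follows from (M1), since two Lipschitz functions of $t$ have the same derivative a.e.\ on the set where they agree.

\begin{lemma}\label{lem:blend}
Let $v$ be an $\eta$-subsolution and let $\rho\le v$ be an $\eta'$-subsolution. Let $\beta(t)\in[0,1]$ be Lipschitz, with $\dot\beta\ge2L\beta(1-\beta)$ and $(1-\beta)\eta+\beta\eta'\le0$. Then $W=(1-\beta)v+\beta\rho$ is a subsolution.
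\end{lemma}

\begin{proof}
Since $F$ is $L$-Lipschitz in $r$,
\[
\D W\le(1-\beta)\D v+\beta\D\rho+\big(2L\beta(1-\beta)-\dot\beta\big)(v-\rho).
\]
The last term is non-positive. We conclude by (M4) and (M2).
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $\uu$ be a subsolution on a bounded interval, with $\om_t+\dc\uu_t\ge\delta_0\om_X$ for a fixed $\delta_0>0$, and let $w$ be a weight. For small $\e>0$ there is $\delta>0$ such that
\[
\rho_t=\uu_t+e^{(L+1)t}(\e w-n\log2)
\]
is a $(-\delta)$-subsolution and $\rho\le\uu-\delta|w|$.
\end{lemma}

\begin{proof}
Choose $\e$ so that $\e e^{(L+1)t}\dc w\ge-\frac{\delta_0}4\om_X$. By (M2), $\Lambda_{\om_t-\delta_0\om_X/4}(\rho_t)\ge\D\uu_t-n\log2$. On the other hand $\D\rho\le\D\uu-\e|w|-n\log2$. Take $\delta=\min(\e,\delta_0/4)$.
\end{proof}

\section{A priori estimates}\label{sect:est}

In this section $\f_0$ is $\mu$-saturated and $\uu$ is a strict subsolution with initial value $\f_0$. Let $\cS$ be the set of subsolutions $u\ge\uu$ on $(0,T)$ that are bounded above near $t=0$ and satisfy $\limsup_{t\to0}u_t\le\f_0$ $\mu$-a.e. It is stable under maxima and contains $\uu$, by (M6). We set
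\[
\Phi_t=\Big(\sup_{u\in\cS}u_t\Big)^* .
\]

\subsection{Upper bounds}
Fix a time $t$ at which $\Lambda_{\om_t}(\uu_t)\ge w$ for some weight $w\le\uu_t$. On $\{w>-R\}$ the measure $\mu$ is dominated by the Monge-Amp\`ere measure of a bounded quasi-psh function. Take $R$ so large that this set has positive measure, and let $\nu$ be the normalized restriction of $\mu$ to it. For $\theta\le A\om_X$ and $v\in\PSH(X,\theta)$ we have
\begin{equation}\label{eq:jensen}
\int(\sup_Xv-v)\,d\nu\le C(A),\qquad\int\Lambda_\theta(v)\,d\nu\le C(A).
\end{equation}
The first inequality is CLN. The second follows from the first, \eqref{eq:mass}, and Jensen's inequality applied to $\Lambda_\theta(v)+v-\sup v$.

\begin{proposition}\label{prop:upper}
Fix $S<T$ and put $M=L+1$. There is $C$ such that every $u\in\cS$ satisfies $u\le C$ on $(0,S]\times X$ and
\begin{equation}\label{eq:init}
\int_X\sup_{0<t\le s}\big(e^{Mu_t}-e^{M\f_0}\big)_+d\mu\le Cs,\qquad s\le S.
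\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:jensen}, the locally Lipschitz function $y(t)=\int u_t\,d\nu$ satisfies $y'\le C+L|y|$. Also $\limsup_{t\to0}y\le\sup\f_0$. Gronwall's lemma and \eqref{eq:jensen} give $u\le C$. Consequently $F(t,x,u)\ge Lu-C$, so
\[
(\partial_te^{Mu})_+\le Me^{Mu+\dot u}\le Ce^ue^{\D u}.
\]
By \eqref{eq:mass} the $\mu$-integral of the right-hand side is bounded, uniformly for a.e.\ $t$. Integrating in time gives \eqref{eq:init}.
\end{proof}

\subsection{Lipschitz control in time}
Fix a compact interval $J\subset(0,T)$ and a weight $w$ controlling $\uu$ on $J$. Let $\rho$ and $\delta$ be given by Lemma~\ref{lem:barrier}. Constants may depend on these choices. On $J$ we have $|\Phi|+|\rho|\le C|w|$, and $|u|\le C|w|$ for all $u\in\cS$.

\begin{lemma}\label{lem:approx}
Let $v$ be an $\eta$-subsolution on $[a,b]\subset J$, with $\eta>0$ small enough. If $v_a\le u_a+\eta|w|$ for some $u\in\cS$, then $v_t\le\Phi_t+C\eta|w|$ for $a\le t<b$. Neither $C$ nor the required smallness of $\eta$ depends on $a,b,u,v$.
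\end{lemma}

\begin{proof}
Replacing $v$ by $\max(v,\rho)$, we may assume $v\ge\rho$. Fix $b'<b$. Put $\beta=\frac\eta\delta e^{2L(t-a)}\le\frac12$ on $[a,b']$. Extend it to $[a,b]$ so that $\dot\beta\ge2L\beta(1-\beta)$ and $\beta(b)=1$. By Lemma~\ref{lem:blend}, $W=(1-\beta)v+\beta\rho$ is a subsolution. Since $\rho\le u-\delta|w|$, we have $W\le u$ at $t=a$ and at $t=b$.

The function equal to $\max(W,u)$ on $[a,b]$ and to $u$ elsewhere therefore belongs to $\cS$. Hence $W\le\Phi$, that is, $v\le\Phi+\frac\beta{1-\beta}(\Phi-\rho)$ on $[a,b']$.
\end{proof}

From now on $\gamma_\e(s)=\e^{-1}\gamma(s/\e)$, where $\gamma$ is a smooth probability density supported in $(0,1)$. We write $g^\e_t=\int g_{t+s}\gamma_\e(s)ds$.

\begin{proposition}\label{prop:env}
The envelope $\Phi$ belongs to $\cS$ and has initial value $\f_0$. It has the maximality property stated in Theorem~\ref{thmA}.
\end{proposition}

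\begin{proof}
Let $[a,b]$ lie in the interior of $J$, let $u\in\cS$, and let $s$ be close to $1$. Then $v_t=s^{-1}u_{a+s(t-a)}$ is a $C|s-1|$-subsolution on $[a,b]$, and $v_a\le u_a+C|s-1||w|$. Lemma~\ref{lem:approx} gives
\[
\Phi_{a+s(t-a)}\le\Phi_t+C|s-1|\,|w|,\qquad a\le t<b.
\]
As $J$, $a$ and $b$ are arbitrary, $\Phi$ is a parabolic potential.

The continuous functions $t\mapsto\int u_t\,dV$, $u\in\cS$, form a directed family with continuous supremum $\int\Phi_t\,dV$. By Dini's theorem there is an increasing sequence $u^j\in\cS$ such that, for every $t$, $u^j_t\uparrow\Phi_t$ almost everywhere, hence q.e. By \eqref{eq:int},
\[
\Lambda_{\om_t+L\e\om_X}\big((u^j)^\e_t\big)\ge\int\big(-\gamma_\e'(s)\,u^j_{t+s}+\gamma_\e(s)F(t+s,\cdot,u^j_{t+s})\big)ds .
\]
Letting $j\to\infty$ and using (M3), we get $\Lambda_{\om_t+L\e\om_X}(\Phi^\e_t)\ge(\D\Phi)^\e_t$. Now let $\e\to0$. By Lebesgue's differentiation theorem, Fubini's theorem and (M3), $\Phi$ is a subsolution.

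Estimate \eqref{eq:init} passes to the limit, so $\limsup_{t\to0}\Phi_t\le\f_0$ $\mu$-a.e.\ and $\Phi\in\cS$. Let $v$ be an $L^1$-cluster point of $\Phi_t$ as $t\to0$. Then $v\ge\f_0$ because $\Phi\ge\uu$, and $v\le\f_0$ $\mu$-a.e.\ by (M6). Saturation gives $v=\f_0$.

Finally let $u$ be a subsolution on $(0,S)$ with initial value at most $\f_0$, and let $S'<S$. Apply Lemma~\ref{lem:blend} to $\max(u,\uu)$ and $\uu$, with $\beta=0$ on $(0,S']$ and $\beta=1$ near $S$. Extended by $\uu$, the result belongs to $\cS$. Hence $u\le\Phi$ on $(0,S']$.
\end{proof}

\subsection{The implicit scheme}
We now take $w$ to control both $\uu$ and $\Phi$ on $J$. Let $[a,b]$ lie in the interior of $J$, and assume that
\begin{equation}\label{eq:good}
\Lambda_{\om_a}(\Phi_a)\ge-C|w|,\qquad\Lambda_{\om_a-\delta\om_X}(\rho_a)\ge-C|w| .
\end{equation}
This holds for a.e.\ $a$. Put $h=(b-a)/N$, $t_k=a+kh$ and $\e=\sqrt h$, with $N$ large. Constants are independent of $N$.

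A sequence $(V_k)_{k\ge k_0}$ is a \emph{discrete $\eta$-subsolution} if, for $k>k_0$, the function $V_k$ is $(\om_{t_k}+\eta\om_X)$-psh and
\[
\Lambda_{\om_{t_k}+\eta\om_X}(V_k)\ge\frac{V_k-V_{k-1}}h+F(t_k,\cdot,V_{k-1})-\eta|w| .
\]
As $hL\le1$, the right-hand side is non-increasing in $V_{k-1}$. Together with (M1), this shows that discrete $\eta$-subsolutions are stable under maxima. The next lemma passes between the two notions.

\begin{lemma}\label{lem:moll}
Let $g$ satisfy $|g_t|\le C|w|$ and $|g_t-g_s|\le C|t-s||w|$. Assume one of the following:
\begin{itemize}
\item $g$ is an $\eta$-subsolution, and $\tilde g=g$;
\item $g$ is the piecewise affine interpolation of a discrete $0$-subsolution $(V_k)$, $\tilde g_t=V_k$ on $(t_{k-1},t_k]$, and $\eta=0$.
\end{itemize}
Then $v=\tilde g^\e$ satisfies $|v-g|\le C\e|w|$. It is an $(\eta+C\e)$-subsolution, and $(v_{t_k})$ is a discrete $(\eta+C\e)$-subsolution.
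\end{lemma}

\begin{proof}
In both cases $|\tilde g-g|\le Ch|w|$, and for a.e.\ $t$,
\[
\Lambda_{\om_t+(\eta+Ch)\om_X}(\tilde g_t)\ge\D g_t-(\eta+Ch)|w| .
\]
Since $h=\e^2$ and $\|\gamma_\e^{(j)}\|_{L^1}\le C\e^{-j}$, we have
\[
|v-g|+|\dot v-(\dot g)^\e|\le C\e|w|,\qquad|\ddot v|\le C\e^{-1}|w| .
\]
By \eqref{eq:int}, $v$ satisfies the $(\eta+C\e)$-subsolution inequality at every $t$. Replacing $\D v_{t_k}$ by its discrete version costs at most $C(h/\e)|w|=C\e|w|$.
\end{proof}

\begin{proposition}\label{prop:scheme}
There are $U_k\in\PSH(X,\om_{t_k})$, $0\le k\le N$, with $U_0=\Phi_a$ and
\begin{equation}\label{eq:scheme}
(\om_{t_k}+\dc U_k)^n=e^{(U_k-U_{k-1})/h+F(t_k,\cdot,U_{k-1})}\mu,\qquad k\ge1,
\end{equation}
such that
\[
|U_k-U_{k-1}|\le Ch|w|,\qquad|U_k-\Phi_{t_k}|\le C\sqrt h\,|w| .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: construction.} Put $r_k=\rho^\e_{t_k}$. By Lemma~\ref{lem:moll}, $(r_k)$ is a discrete $(-\delta/2)$-subsolution, and $r_0,r_1\le U_0-\frac\delta2|w|$.

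Suppose $U_{k-1}\ge r_{k-1}$ has been constructed. Then $r_k$ is a subsolution of the elliptic equation \eqref{eq:scheme}. By \eqref{eq:jensen}, every subsolution $v$ of this equation satisfies
\[
\int v\,d\nu\le\int U_{k-1}\,d\nu+Ch\Big(1+\Big|\int U_{k-1}\,d\nu\Big|\Big).
\]
So the subsolutions are uniformly bounded above. Let $U_k\ge r_k$ be the largest one, which solves \eqref{eq:scheme} by Proposition~\ref{prop:ell}. The last inequality and the discrete Gronwall lemma give $U_k\le C$, so $|U_k|\le C|w|$. By induction, a discrete $0$-subsolution with $V_{k_0}\le U_{k_0}$ satisfies $V_k\le U_k$ for all $k\ge k_0$.

\smallskip\noindent\textbf{Step 2: the first increment.} For a large constant $K$, put $W=(1-Kh)\Phi_a+Kh\rho_a$. If $K\delta\ge L$, then $W$ is $\om_{t_1}$-psh. By \eqref{eq:good} and (M4), $\Lambda_{\om_{t_1}}(W)\ge-C|w|$ with $C$ independent of $K$. Also $(W-U_0)/h\le-K\delta|w|$. So for $K$ large, $W$ is a subsolution of \eqref{eq:scheme} for $k=1$. Hence $U_1\ge W\ge U_0-Ch|w|$.

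For the opposite bound, put $\sigma=(t-a)/h\in(0,1]$ and
\[
v_t=(1-\sigma)U_0+\sigma U_1+nh(\sigma\log\sigma-\sigma)+K(t-a)w .
\]
This function is $(\om_t+C_Kh\om_X)$-psh. By (M2),
\[
\Lambda_{\om_t+C_Kh\om_X}(v_t)\ge n\log\sigma+\Lambda_{\om_{t_1}}(U_1)=\dot v_t+K|w|+F(t_1,\cdot,U_0).
\]
Moreover $F(t,\cdot,v_t)-F(t_1,\cdot,U_0)\le(C+LKh)|w|$. So for a fixed large $K$, $v$ is a $Ch$-subsolution on $(a,t_1]$. For $a'>a$ close to $a$ we have $v_{a'}\le\Phi_{a'}+h|w|$. Lemma~\ref{lem:approx} on $[a',t_1]$ gives $v_t\le\Phi_t+Ch|w|$. Letting $t\to t_1$, we obtain $U_1\le U_0+Ch|w|$.

\smallskip\noindent\textbf{Step 3: stability.} Let $k_0\in\{0,1\}$. By Steps 1 and 2, $r_{k_0}\le U_{k_0}-\frac\delta4|w|$. We claim that, for small $\eta>0$, every discrete $\eta$-subsolution $(V_k)_{k\ge k_0}$ satisfies
\begin{equation}\label{eq:stab}
V_{k_0}\le U_{k_0}+\eta|w|\quad\Longrightarrow\quad V_k\le U_k+C\eta|w|\ \text{ for all }k\ge k_0 .
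\end{equation}
We may assume $g_k:=V_k-r_k\ge0$. Put $\beta_k=\frac{4\eta}\delta(1-2Lh)^{-k}$ and $W_k=(1-\beta_k)V_k+\beta_kr_k$. Then
\begin{align*}
W_k-W_{k-1}&=(1-\beta_k)(V_k-V_{k-1})+\beta_k(r_k-r_{k-1})-2Lh\beta_kg_{k-1},\\
F(t_k,\cdot,W_{k-1})&\le(1-\beta_k)F(t_k,\cdot,V_{k-1})+\beta_kF(t_k,\cdot,r_{k-1})+2L\beta_kg_{k-1}.
\end{align*}
By (M4), $W$ is a discrete $0$-subsolution. Since $W_{k_0}\le U_{k_0}$, we get $W_k\le U_k$ for all $k\ge k_0$. This proves \eqref{eq:stab}.

\smallskip\noindent\textbf{Step 4: conclusion.} The shifted sequences $(U_{k+1})_{k\ge0}$ and $(U_{k-1})_{k\ge1}$ are discrete $Lh$-subsolutions. Step 2 and \eqref{eq:stab} give $|U_k-U_{k-1}|\le Ch|w|$.

Lemma~\ref{lem:moll} applied to $\Phi$, followed by \eqref{eq:stab}, gives $\Phi_{t_k}\le U_k+C\e|w|$. Lemma~\ref{lem:moll} applied to $(U_k)$, followed by Lemma~\ref{lem:approx}, gives $U_k\le\Phi_{t_k}+C\e|w|$ for $t_k<b-\e$. The Lipschitz bounds extend this to the remaining $k$.
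\end{proof}

\section{Pluripotential solutions}\label{sect:sol}

\subsection{Existence results}
To pass to the limit in \eqref{eq:scheme} we need strong convergence of the difference quotients. The following inequality takes the place of semi-concavity.

\begin{lemma}\label{lem:cyc}
Let $B$ be a coordinate ball, $w$ a weight, and $\chi=\chi_0\zeta_R$ with $0\le\chi_0\in C_c^\infty(B)$. Let $u_0,\dots,u_N$ be psh on $B$, with $|u_k|\le C_0|w|$ and $|u_k-u_{k-1}|\le\ell_k|w|$. Assume $\ell:=\sum\ell_k\le1$. Then
\[
\sum_{k=1}^N\int\chi(u_k-u_{k-1})(\dc u_k)^n\le\int\chi(u_N-u_0)(\dc u_0)^n+C\ell^{3/2},
\]
where $C$ depends only on $B,\chi_0,w,R,C_0$.
\end{lemma}

\begin{proof}
Replacing $u_k$ by $\max(u_k,-C_0R)$ preserves the hypotheses and changes nothing on $\{w>-R\}$. After shrinking $B$, the $u_k$ are then uniformly bounded, by the sub-mean value inequality. Convolving $w$ and the $u_k$ with the same kernel also preserves the hypotheses. By the Bedford-Taylor convergence theorem we may thus assume that these functions are smooth, provided our constants depend on them only through $\sup|u_k|$ and a lower bound for $\dc w$.

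Let $\Theta$ denote any product of $n-1$ forms $\dc v$, where each $v$ is a convex combination of the $u_k$. The function $2\chi=(\chi_0+\zeta_R)^2-\chi_0^2-\zeta_R^2$ is a difference of uniformly bounded psh functions. So CLN gives
\[
\int|\dc\chi\wedge\Theta|+\int d\chi\wedge d^c\chi\wedge\Theta\le C .
\]
Let $p,q$ be differences of such convex combinations, with $|p|\le\alpha|w|$, $|q|\le\alpha'|w|$ and $\alpha,\alpha'\le1$. Note that $|w|\le R$ on the support of $\chi$. By Stokes' theorem,
\[
\int\chi\,(p\,\dc p+dp\wedge d^cp)\wedge\Theta=\frac12\int p^2\dc\chi\wedge\Theta=O(\alpha^2).
\]
Therefore
\begin{equation}\label{eq:mono}
\int\chi\,p\,\dc p\wedge\Theta\le C\alpha^2,\qquad\int\chi\,dp\wedge d^cp\wedge\Theta\le C\alpha .
\end{equation}
Apply the second inequality to $q$, with a larger cut-off involving $\zeta_{R+1}$. This gives $\int_{\operatorname{supp}\chi}dq\wedge d^cq\wedge\Theta\le C\alpha'$. By the Cauchy-Schwarz inequality,
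\begin{equation}\label{eq:swap}
\int\chi\,(q\,\dc p-p\,\dc q)\wedge\Theta=\int p\,(q\,\dc\chi+2\,d\chi\wedge d^cq)\wedge\Theta=O(\alpha\sqrt{\alpha'}).
\end{equation}

Let $u(\tau)$, $\tau\in[0,N]$, be the piecewise affine path through the $u_k$. Put $q=u(\tau)-u_0$, $u^s=u_0+sq$, and
\[
\mathcal E(\tau)=\int_0^1ds\int\chi\,q\,(\dc u^s)^n .
\]
For $\tau\in(k-1,k)$ and $p=u_k-u_{k-1}$,
\[
\mathcal E'(\tau)=\int_0^1ds\int\chi\big(p\,(\dc u^s)^n+ns\,q\,\dc p\wedge(\dc u^s)^{n-1}\big).
\]
By \eqref{eq:swap} we may exchange $p$ and $q$ in the last term, with an error $O(\ell_k\sqrt\ell)$. The integrand then becomes $\chi\,p\,\partial_s\big(s(\dc u^s)^n\big)$. Hence
\[
\mathcal E'(\tau)\ge\int\chi\,p\,(\dc u(\tau))^n-C\ell_k\sqrt\ell\ge\int\chi\,p\,(\dc u_k)^n-C'\ell_k\sqrt\ell .
\]
The last step uses \eqref{eq:mono}, since $(\dc u_k)^n-(\dc u(\tau))^n$ is a sum of $n$ terms $(k-\tau)\dc p\wedge\Theta$. In the same way, $\mathcal E(N)\le\int\chi(u_N-u_0)(\dc u_0)^n+C\ell^2$. Integrating over $\tau$ and using $\mathcal E(0)=0$ finishes the proof.
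\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{prop:env}, it remains to prove that $\Phi$ solves \eqref{cmaf} on each interval $[a,b]$ as in Proposition~\ref{prop:scheme}. We take $N$ to be a power of $2$. Fix $R$ and work on $\{w>-R\}$, where $\mu$ is finite by \eqref{eq:good}. Put $\zeta=\zeta_R$ and $d\lambda=\zeta\,dt\,d\mu$ on $(a,b)\times X$. For $t\in(t_{k-1},t_k]$ define
\[
p^h_t=\frac{U_k-U_{k-1}}h,\qquad m^h_t=e^{p^h_t+F(t_k,\cdot,U_{k-1})},\qquad f_t=F(t,\cdot,\Phi_t).
\]
By Proposition~\ref{prop:scheme}, these functions are uniformly bounded, $m^h-e^{p^h+f}\to0$ uniformly, and $p^h\to\dot\Phi$ weakly in $L^2(\lambda)$. By (M3), for each $t>a$ the functions $m^h_t$ converge weakly in $L^2(\zeta\mu)$ to a function $m_t$ with
\[
\zeta(\om_t+\dc\Phi_t)^n=\zeta m_t\mu .
\]
Again by (M3), this identity extends to $t=a$, and $t\mapsto m_t$ is weakly continuous. We claim that
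\begin{equation}\label{eq:minty}
\limsup_{h\to0}\int p^hm^h\,d\lambda\le\int\dot\Phi\,m\,d\lambda .
\end{equation}

Fix $\eta>0$. Cut $[a,b]$ at points $s_j$ into dyadic intervals of a small length $\ell$. Cover $X$ by finitely many balls, independent of $\ell$, that are small enough for the following to hold. For each ball and each $j$ there is a quadratic polynomial $g$, with uniformly bounded coefficients, such that
\[
\om_t\le\dc g\le\om_t+\eta\om_X\quad\text{on the ball, for }t\in[s_j,s_{j+1}] .
\]
The measure $(\dc(g+U_k))^n$ lies between $(\om_{t_k}+\dc U_k)^n$ and $(\om_{t_k}+\eta\om_X+\dc U_k)^n$. By CLN, the difference of these two measures has mass at most $C\eta$ on $\{w>-R\}$.

Apply Lemma~\ref{lem:cyc} to the functions $g+U_k$ with $t_k\in[s_j,s_{j+1}]$, where $\chi_0$ runs through a partition of unity. Summing, and writing $U(t_k)=U_k$, we find
\[
\int p^hm^h\,d\lambda\le\sum_j\int\zeta\big(U(s_{j+1})-U(s_j)\big)\big(\om_{s_j}+\dc U(s_j)\big)^n+C\eta+C_\eta\sqrt\ell .
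\]
As $h\to0$, the sum tends to
\[
\sum_j\int_{s_j}^{s_{j+1}}dt\int\zeta\,\dot\Phi_t\,m_{s_j}\,d\mu .
\]
As $\ell\to0$, this tends to $\int\dot\Phi\,m\,d\lambda$ by weak continuity. Letting $\eta\to0$ proves \eqref{eq:minty}.

Combining \eqref{eq:minty} with the weak convergence of $p^h$ and $m^h$, we obtain
\[
\limsup_{h\to0}\int(p^h-\dot\Phi)\big(e^{p^h+f}-e^{\dot\Phi+f}\big)d\lambda\le0 .
\]
The integrand is at least $c|p^h-\dot\Phi|^2$ for some $c>0$. So $p^h\to\dot\Phi$ strongly in $L^2(\lambda)$, and $m=e^{\dot\Phi+f}$. Since $R$ is arbitrary, $\Phi$ solves \eqref{cmaf}.
\end{proof}

\subsection{Uniqueness}
We first treat uniformly strict subsolutions.

\begin{proposition}\label{prop:cp}
Let $T<\infty$. Let $\f$ be a subsolution with $\om_t+\dc\f_t\ge\delta\om_X$ on $(0,T)$, and let $\psi$ be a supersolution. If $\f-\psi$ is bounded above and $(\f_t-\psi_t)_+\to0$ in capacity as $t\to0$, then $\f\le\psi$.
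\end{proposition}

\begin{proof}
\textbf{Step 1: localization.} Put $\kappa=2L+2$. Let $M$ be the least constant such that $\f_t\le\psi_t+Me^{\kappa t}$ for all $t$, and suppose $M>0$. Choose $c\in(0,\delta)$ with $n\log(1-c/\delta)\ge-M$. There is $c'>0$ such that every point of $X$ is the centre of a coordinate ball $\{|z|<1\}$ on which $c'\dc|z|^2\le c\,\om_X$. Choose $0<\tau<M/2$ with $\tau e^{\kappa T}\le c'/4$.

Pick $(t_0,x_0)$ at which $\f>\psi+(M-\tau)e^{\kappa t}$. On the ball $B$ centred at $x_0$ put
\[
G_t=\psi_t-\f_t+c'|z|^2+(M-\tau)e^{\kappa t}.
\]
Then $G$ is bounded below, and $G\ge0$ for $|z|\ge1/2$. The set $\{G_{t_0}<0\}$ contains $x_0$, so it has positive volume. Fix $s\in(0,t_0)$, and for $s\le t\le t_0$ define
\[
H_t=\min\Big(0,\min_{s\le t'\le t}G_{t'}\Big),\qquad\Gamma_t=P(H_t),\qquad E(t)=I(\Gamma_t).
\]
Let $w$ control $\f$ and $\psi$ on $[s,t_0]$. On each set $\{w>-R\}$, the function $H_t$ is a uniform limit of finite minima, so $H_t$ is quasi-continuous. The $\Gamma_t$ are bounded independently of $s$ and $t$. For $t'<t$, \eqref{eq:energy} and Lemma~\ref{lem:contact} give
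\begin{equation}\label{eq:dE}
0\le E(t)-E(t')\le(n+1)\int(H_{t'}-H_t)(\dc\Gamma_t)^n .
\end{equation}
Since $0\le H_{t'}-H_t\le C(t-t')|w|$, CLN shows that $E$ is Lipschitz.

\smallskip\noindent\textbf{Step 2: $E$ is constant.} Let $t\in(s,t_0)$ be a time at which the subsolution and supersolution inequalities hold. Put $Z=\{\Gamma_t=H_t=G_t<0\}$. By Lemma~\ref{lem:contact}, (M2) and the choice of $c$,
\[
(\dc\Gamma_t)^n+e^{\D\f_t-M}\mu\le e^{\D\psi_t}\mu\qquad\text{on }Z .
\]
At points of $Z$, the value $G_t$ is the minimum of $G$ over $[s,t]$. So $\dot G_t\le0$ $\mu$-a.e.\ on $Z$, and hence
\[
\dot\psi_t\le\dot\f_t-(L+1)Me^{\kappa t}.
\]
On $Z$ we also have $0<\f_t-\psi_t\le Me^{\kappa t}$. Thus $\D\psi_t\le\D\f_t-M$ $\mu$-a.e.\ on $Z$, and therefore $(\dc\Gamma_t)^n(Z)=0$.

It follows that $H_t<G_t$ at $(\dc\Gamma_t)^n$-almost every point. At such a point $H_{t'}=H_t$ for all $t'<t$ close to $t$. Divide \eqref{eq:dE} by $t-t'$ and use dominated convergence: the left derivative of $E$ at $t$ vanishes. This holds for a.e.\ $t$, so $E(t_0)=E(s)$.

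\smallskip\noindent\textbf{Step 3: conclusion.} We obtain
\[
0<I\big(P(\min(0,G_{t_0}))\big)\le E(t_0)=E(s)=\int(-H_s)(\dc\Gamma_s)^n .
\]
Here $0\le-H_s\le\min(C,(\f_s-\psi_s)_+)$. The measures $(\dc\Gamma_s)^n$ are supported in $\{|z|\le1/2\}$ and are dominated by a fixed multiple of the capacity. So the right-hand side tends to $0$ as $s\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\rho$ and $\delta'$ be given by Lemma~\ref{lem:barrier} for $\uu$ and $w$. By (i), $\rho\le\psi-\frac{\delta'}2|w|+C$. Subtracting $Ce^{Lt}$ from $\rho$ preserves the subsolution property, so we may assume $\rho\le\psi-\frac{\delta'}2|w|$.

Let $\beta=\beta_0e^{2Lt}$ with $\beta_0>0$ small. By Lemma~\ref{lem:blend}, $W=(1-\beta)\max(\f,\rho)+\beta\rho$ is a subsolution, and it is uniformly strict. Moreover
\[
W-\psi\le(\f-\psi)_+-\tfrac12\beta_0\delta'|w| ,
\]
which is bounded above by (i). Proposition~\ref{prop:cp} gives $W\le\psi$. Now let $\beta_0\to0$.
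\end{proof}

\subsection{Bounded solutions}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Fix $S<T$ and work on $(0,S)$. Put $F_M(t,x,r)=F(t,x,\max(-M,\min(r,M)))$. Given finitely many bounded potentials, replacing $F$ by $F_M$ with $M$ large changes nothing. So until Step 3 we assume that $F$ is bounded and Lipschitz.

\smallskip\noindent\textbf{Step 1: comparison.} Assume \eqref{sub}, with $\phi\le0$. Choose a quasi-psh function $\rho_*\le0$ with $\om_0+\dc\rho_*\ge\delta\om_X$, and put $c=e^{-AS}/2$. Then $\uu=c(\phi+\rho_*)-Ct$ is a uniformly strict subsolution. So Theorem~\ref{thmB} applies, on any subinterval, to bounded sub- and supersolutions that satisfy (ii).

Let $g$ be a bounded $\om_s$-psh function, and put $\tau=t-s>0$. For small $c'>0$ we have $\om_t-e^{-(A+1)\tau}\om_s\ge2c'\tau\om_0$. Hence
\begin{equation}\label{eq:b}
b_t=e^{-(A+1)\tau}g+c'\tau\phi+n(\tau\log\tau-\tau)-C\tau
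\end{equation}
is a subsolution on $(s,S)$, where $C$ depends on $g$ only through $\sup|g|$. This barrier is modelled on \cite[Proposition 2.2]{GLZ20}.

Let $\psi$ be a bounded supersolution with initial value $\psi_0$. Taking $g=\psi_s$ gives $b\le\psi$. Letting $s\to0$, we obtain
\begin{equation}\label{eq:low}
\psi_t\ge\psi_0-o(1)\quad\text{uniformly on $X$ as }t\to0 .
\end{equation}
If $\f$ is a bounded subsolution with $\f_0\le\psi_0$, then $(\f_t-\psi_t)_+\to0$ in capacity, by \eqref{eq:low} and (M6). Theorem~\ref{thmB} proves (1).

\smallskip\noindent\textbf{Step 2: existence.} Assume also that $\f_0$ is saturated. Take $s=0$ and $g=\f_0$ in \eqref{eq:b}. Then $b_t+c't\rho_*$ is a strict subsolution with initial value $\f_0$. Theorem~\ref{thmA} yields a maximal solution $\Phi$. It is bounded, since $\Phi\ge b$ and Proposition~\ref{prop:upper} applies (start from a slightly larger $S$).

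For $s$ near $1$, choose $\beta=C|s-1|$ so that $s^{-1}\om_{st}\le(1+\beta/2)\om_t$. Then $(1-\beta)s^{-1}\om_{st}+\beta c\,\om_0\le\om_t$. By (M4), for $C'$ large,
\[
(1-\beta)s^{-1}\Phi_{st}+\beta c\phi-C'|s-1|e^{(L+1)t}
\]
is a subsolution with initial value at most $\f_0$. Maximality gives $\Phi_{st}\le\Phi_t+C|s-1|$. Hence $|\dot\Phi_t|\le C/t$.

\smallskip\noindent\textbf{Step 3: removing the truncation.} Let $\Phi$ be the solution for $F_M$. For $r\le0$ we have $F_M\le C+\lambda|r|$, with $C$ independent of $M$. So $c\phi-Ce^{(\lambda+1)t}$ is a subsolution below $\f_0$, for a suitable $C$ independent of $M$. Thus $\Phi\ge-C_1$.

For $r\ge-C_1$ we have $F_M\ge-C-\lambda r_+$. By \eqref{eq:jensen}, $y=\int\Phi_t\,d\nu$ satisfies $y'\le C+\lambda|y|$. So $\Phi\le C_2$, again independently of $M$. For $M$ large, $\Phi$ solves the original equation. By (1) it is the only bounded solution, and the solutions obtained for different $S$ agree.

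\smallskip\noindent\textbf{Step 4: necessity.} Let $\psi$ be a bounded, locally uniformly Lipschitz solution with initial value $\f_0$. For a.e.\ $t$ we have $\mu\le C(\om_t+\dc\psi_t)^n$. So \eqref{sub} holds with $\phi=e^{-At}\psi_t$, and \eqref{eq:low} applies.

Let $v$ be $\om_0$-psh with $v\le\f_0$ $\mu$-a.e. Replacing $v$ by $\max(v,\f_0)$, we may assume it is bounded. By \eqref{eq:low}, $e^{-At}v-o(1)\le\psi_t$ $\mu$-a.e. For a.e.\ $t$ this inequality therefore holds almost everywhere for $(\om_t+\dc\psi_t)^n$. The domination principle \cite[Section 1.2]{GL23} states that, for bounded potentials of a semi-positive big form, such an inequality holds everywhere. Letting $t\to0$ gives $v\le\f_0$.
\end{proof}

\section{Chern-Ricci flows on singular varieties}\label{sect:crf}

\subsection{Notation}
Let $\pi:X\to Y$ and $\theta_0$ be as in the introduction, and write $K_X=\pi^*K_Y+\sum a_iE_i$. The variety $Y$ is log terminal if all $a_i>-1$, and log canonical if all $a_i\ge-1$. Fix a smooth metric on $K_Y$ with curvature form $\vartheta$, and put $\om_t=\pi^*(\theta_0+t\vartheta)$. The form $\om_0$ is big \cite[Section 1.1]{GL23}, and we fix $\rho_*$ such that $\om_0+\dc\rho_*$ dominates a Hermitian form.

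The adapted measure of the chosen metric (see \cite{Da22}) pulls back to
\[
\mu=\prod|s_i|^{2a_i}dV=e^{g^+-g^-}dV .
\]
Here $s_i$ is a section defining $E_i$, $dV$ is a smooth volume form, and $g^\pm=\sum(a_i)_\pm\log|s_i|^2$ are quasi-psh. On $Y_{\rm reg}$ we have $\dc\log\mu=\vartheta$. Hence, if $\f$ solves \eqref{cmaf} with $F=0$, the currents $\om_t+\dc\f_t$ satisfy $\partial_t\om=-\Ric(\om)$ weakly on $Y_{\rm reg}$, where $\Ric(\om)=-\dc\log\om^n$. Since $dV\ll\mu$, every $\f_0$ is saturated.

We call a pair $(t,\rho)$ \emph{admissible} if it satisfies the two conditions in the definition of $T^*$.

\subsection{Existence and uniqueness of the weak Chern-Ricci flow}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $0<t\ll\e\ll1$. If $\f_0$ has zero Lelong numbers, then $e^{-\f_0}$ lies in every $L^q(dV)$ by Skoda's theorem, so $(t,\rho_*+\e g^-)$ is admissible. If $\om_0+\dc\f_0\ge\delta\om_0$, then $(t,\f_0+\delta\rho_*+\e g^-)$ is admissible. In both cases $T^*>0$.

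\smallskip\noindent\textbf{Step 1: existence.} Let $(S,\rho)$ be admissible. Write $e^{(\rho-\f_0)/S}\mu=f\,dV$, where $f=e^{\Psi^+-\Psi^-}\in L^1$ and $\Psi^\pm$ are quasi-psh. Replace $\rho$ by $\rho+\e S\Psi^-$ with $\e$ small. The current $\om_S+\dc\rho$ still dominates some $2\delta\om_X$, and the new density is at most $Cf^{1-\e}$. So we may assume $f\in L^p$ with $p>1$.

By (M7) there is a bounded $\om_X$-psh function $\phi$ with $(\om_X+\dc\phi)^n=cf\,dV$. Put
\begin{equation}\label{eq:lin}
\uu_t=\Big(1-\frac tS\Big)\f_0+\frac tS(\rho+\delta\phi)+n(t\log t-t)-Ct .
\end{equation}
Then
\[
\om_t+\dc\uu_t\ge\frac{t\delta}S\big(\om_X+(\om_X+\dc\phi)\big),\qquad e^{\dot\uu_t}\mu=t^ne^{\delta\phi/S-C}f\,dV .
\]
For $C$ large, $\uu$ is therefore a strict subsolution on $(0,S)$ with initial value $\f_0$. Theorem~\ref{thmA} gives a maximal solution on $(0,S)$. By maximality these solutions agree for different $S$, and they define $\Phi$ on $(0,T^*)$.

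\smallskip\noindent\textbf{Step 2: the time is sharp.} Let $\psi$ be a subsolution on $(0,T)$ with initial value $\f_0$, and let $0<s<S<T$. By Jensen's inequality in $t$ and \eqref{eq:mass},
\[
\int_X\exp\Big(\frac1{S-s}\int_s^S(\dot\psi_t+\e\psi_t)dt\Big)d\mu\le\frac1{S-s}\int_s^Sdt\int_Xe^{\e\psi_t}(\om_t+\dc\psi_t)^n\le C_\e .
\]
The function $\bar\psi=\frac1S\int_0^S\psi_t\,dt$ is quasi-psh. Letting $s\to0$, Fatou's lemma shows that $e^{(\psi_S-\f_0)/S+\e\bar\psi}\in L^1(\mu)$ for every $\e>0$.

Take an admissible pair $(S_0,\rho_0)$ and $\sigma\in(0,1)$, and put
\[
S_\sigma=\sigma S+(1-\sigma)S_0,\qquad\rho=\sigma(\psi_S+\e S\bar\psi)+(1-\sigma)\rho_0 .
\]
For small $\e$, the current $\om_{S_\sigma}+\dc\rho$ dominates a Hermitian form. The function $(\rho-\f_0)/S_\sigma$ is a convex combination of $(\psi_S-\f_0)/S+\e\bar\psi$ and $(\rho_0-\f_0)/S_0$. By H\"older's inequality, $(S_\sigma,\rho)$ is admissible. Letting $\sigma\to1$ and $S\to T$ gives $T\le T^*$. This proves (1).

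\smallskip\noindent\textbf{Step 3: concavity.} Let $\psi$ be as in (2), so that $\psi\le\Phi$. Fix $0<s<S<T$ and a weight $w$ controlling $\Phi$ and $\psi$ on $[s,S]$. Since $\Phi_t-\psi_t$ is bounded at each point of a fine partition of $[s,S]$, we have
\[
\Phi\le\psi+\e|w|+C_\e\quad\text{on }[s,S],\ \text{for every }\e>0 .
\]
Step 1 provides a subsolution below $\Phi$ that is uniformly strict on $[s,S]$. So on any subinterval of $[s,S]$, Theorem~\ref{thmB} applies to $\psi$ and to any subsolution $v\le\Phi+C$ that satisfies (ii).

For $\sigma\in(0,1)$ and $s\le t\le s+\sigma(S-s)$, consider
\[
v_t=\sigma\psi_{s+(t-s)/\sigma}+(1-\sigma)\psi_s+n(t-s)\log\sigma .
\]
Since $\om_t$ is affine in $t$, this is a subsolution, and $v_s=\psi_s$. Extended by $\psi$ on $(0,s]$, it lies below $\Phi$ by maximality. Hence $v\le\psi$. At the right endpoint this reads
\begin{equation}\label{eq:conc}
\sigma\psi_S+(1-\sigma)\psi_s+n\sigma(S-s)\log\sigma\le\psi_{\sigma S+(1-\sigma)s}.
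\end{equation}
Letting $s\to0$, we see that \eqref{eq:conc} also holds for $s=0$, with $\psi_0=\f_0$. It holds in particular for $\Phi$. For the K\"ahler-Ricci flow, compare \cite[Section 1]{DGL26}.

\smallskip\noindent\textbf{Step 4: uniqueness.} Fix $\sigma\in(0,1)$. For $t'\in(0,S)$ and $t=\sigma S+(1-\sigma)t'$, put
\[
v_t=(1-\sigma)\Phi_{t'}+\sigma\psi_S+n\sigma S\log\sigma+n(t-\sigma S)\log(1-\sigma).
\]
This is a subsolution on $(\sigma S,S)$. Since $\psi_S\le\Phi_S$, inequality \eqref{eq:conc} for $\Phi$ gives $v\le\Phi+C$. As $t\downarrow\sigma S$,
\[
v_t\longrightarrow(1-\sigma)\f_0+\sigma\psi_S+n\sigma S\log\sigma\le\psi_{\sigma S}\quad\text{in }L^1,
\]
where we used \eqref{eq:conc} with $s=0$. Also $\psi_t\to\psi_{\sigma S}$ in capacity. By (M6), condition (ii) holds, so $v\le\psi$. Letting $\sigma\to0$ gives $\Phi\le\psi$ on $(0,S)$. This proves (2).

\smallskip\noindent\textbf{Step 5: mild singularities.} Assume that $Y$ is log canonical and that $\f_0$ has zero Lelong numbers. Suppose that $\om_t+\dc\rho$ dominates a Hermitian form, and put $\rho'=\rho+\e\sum\log|s_i|^2$ with $\e$ small. The density of $e^{\rho'/t}\mu$ lies in $L^p$ for some $p>1$. By Skoda's theorem and H\"older's inequality, $(t,\rho')$ is admissible. So $T^*=\sup\{t:\om_t\text{ is big}\}$. If $K_Y$ is pseudo-effective, then $\om_t$ is big for all $t$, because $\om_0$ is big.

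Assume moreover that $Y$ is log terminal, and let $S<T^*$. Then $\om_S$ is big and $e^{-\f_0/S}\mu$ has an $L^p$ density, $p>1$. By (M7) there is an $\om_S$-psh function $\phi_S\le0$ with minimal singularities such that
\[
(\om_S+\dc\phi_S)^n=ce^{-\f_0/S}\mu .
\]
Formula \eqref{eq:lin}, with $\phi_S$ in place of $\rho+\delta\phi$, defines a subsolution on $(0,S)$. By maximality $\Phi_S\ge\phi_S-C$, so $\Phi_S$ has minimal singularities. The uniqueness assertion in (3) now follows from (2).
\end{proof}

\end{document}
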